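\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}^1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Strain-Gradient Plasticity and the Read--Shockley Law as $\Gamma$-Limits of a Nonlinear Dislocation Energy without Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

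\begin{abstract}
We compute the $\Gamma$-limit of a planar, geometrically nonlinear dislocation energy with mixed growth when the dislocations may be placed arbitrarily. We assume no separation and no bound on their number, and we add no core energy. In the critical regime the limit is the strain-gradient model which Ginster obtained for well-separated dislocations. In all higher regimes with vanishing misorientation angle the limit is an anisotropic total variation of the lattice rotation, which gives the Read--Shockley law with its sharp constant. Compactness follows from a rigidity estimate that involves only the elastic energy. The main tool is a sharp bound on the averaged dislocation density, proved by duality.
\end{abstract}

\noindent\textbf{\textit{Mathematics Subject Classification:}} 49J45, 74B20, 74C05

\section{Introduction}

Dislocations carry the plastic slip of a crystal, and arrays of them form the boundaries between slightly rotated grains. In both situations they gather in dipoles, pile-ups and walls. A derivation of macroscopic models from dislocation energies should therefore allow them to come close to each other.

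For straight parallel edge dislocations, the state of a cross section $\Omega\subseteq\R^2$ is described by a strain $\beta:\Omega\to\R^{2\times2}$ with
\[
\curl\beta=\mu=\sum_i\eps\xi_i\delta_{x_i},
\]
where $\eps$ is the lattice spacing and the Burgers vectors $\xi_i$ lie in a fixed lattice. In linearized elasticity, Garroni, Leoni and Ponsiglione \cite{GLP} showed that the rescaled energy of about $|\log\eps|$ dislocations $\Gamma$-converges to
\begin{equation}\label{eq:sg}
\int_\Omega\frac12\CC\beta:\beta\,dx+\int_\Omega\varphi\Big(\frac{d\mu}{d|\mu|}\Big)\,d|\mu|.
\end{equation}
M\"uller, Scardia and Zeppieri \cite{MSZ} extended this to frame-indifferent energies. Ginster \cite{Gi} proved it for the energies with mixed growth considered in \cite{SZ}, for which no cores have to be cut out. In \cite{GLP,MSZ,Gi} the dislocations are kept at a distance $\rho_\eps$ from each other and from $\partial\Omega$, where $\rho_\eps\gg\eps^s$ for all $s>0$.

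For \emph{linearized} energies with an added core term $|\mu|(\Omega)$, this hypothesis was removed in \cite{DGP} in the regime of finitely many dislocations and in \cite{Gi2} in the critical regime. Both papers adapt the ball construction of \cite{Je,Sa}. The nonlinear analysis in \cite{ADPP} concerns finite, dilute systems.

With $N_\eps\gg|\log\eps|$ dislocations, the dominant effect is a rotation of the lattice by angles of order $\theta=\eps N_\eps$. Fanzon, Palombaro and Ponsiglione \cite{FPP} derived an anisotropic total variation for this rotation, together with a decoupled elastic term. Their model is linearized, and its separation hypothesis forces $N_\eps\le\eps^{-o(1)}$. For angles independent of $\eps$, Lauteri and Luckhaus \cite{LL} obtained the scaling $\eps\theta|\log\theta|$ of Read and Shockley \cite{RS} from a nonlinear model with a core energy. A $\Gamma$-limit, given by a cell formula, was found in \cite{FGS}, and upper bounds for general lattices are constructed in \cite{ST}. The leading constant was derived by Grabner and Theil \cite{GT} for periodic configurations in a linear model.

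In this paper we take the nonlinear energy $\int_\Omega W(\beta)\,dx$ of \cite{Gi} and admit \emph{all} finite dislocation configurations. We show that the limit in the critical regime is still of the form \eqref{eq:sg}. We also determine the limit in the whole range $|\log\eps|\ll N_\eps\ll1/\eps$, see Theorem \ref{thm:gamma}.

The compactness proofs of \cite{GLP,MSZ,Gi} rest on rigidity estimates with the error term $|\mu|(\Omega)^2$. In our setting the energy gives no bound on $|\mu|(\Omega)$. Even after short dipoles are discarded, the direct bound is too large by a factor $|\log\theta|$, because small, strongly rotated grains are cheap. We prove instead that, for some rotation $R$,
\[
\|\beta-R\|_{L^p(\Omega)}\le C\Big(E^{1/2}+E^{1/p}+\frac{E/\eps}{\log(2+\eps/E)}\Big),\qquad E=\int_\Omega W(\beta)\,dx,
\]
see Theorem \ref{thm:rigidity}. This estimate and the $\liminf$-inequality both follow from a sharp local bound on the averaged dislocation density, Theorem \ref{thm:local}. That bound plays the role of the Jacobian estimate of Jerrard and Soner \cite{JS} in Ginzburg--Landau theory.

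We prove it by testing the strain with a single divergence-free stress, as in the principle of complementary energy, so that no rigidity on thin annuli is needed. The stress is built on a merging process. This process is a variant of the ball construction with fixed centers, governed by the union-by-size rule from the theory of set-union algorithms, see \cite{Ta}. To pass from the local bound to the whole domain we truncate the rotation angle. The error is a commutator in the spirit of \cite{DL}.

Subsections \ref{sec:setting} and \ref{sec:results} contain the setting and the results. The local bound is proved in Section \ref{sec:local}, the rigidity estimate in Section \ref{sec:rigidity}, and compactness and $\Gamma$-convergence in Section \ref{sec:gamma}.

\subsection{Setting of the Problem}\label{sec:setting}

Throughout, $\Omega\subseteq\R^2$ is a bounded, simply connected Lipschitz domain, $1<p<2$, and $\mathbb S=\mathbb Zb_1+\mathbb Zb_2$ for a basis $b_1,b_2$ of $\R^2$. For an open set $U$ let
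\begin{align*}
X_\eps(U)&=\Big\{\sum_{i=1}^n\eps\xi_i\delta_{x_i}:\ n\ge0,\ \xi_i\in\mathbb S,\ x_i\in U\Big\},\\
\AS_\eps(U)&=\{\beta\in L^p(U;\R^{2\times2}):\ \curl\beta\in X_\eps(U)\}.
\end{align*}
Here $\curl\beta=\partial_1(\beta e_2)-\partial_2(\beta e_1)$. With $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ this means $\langle\curl\beta,\phi\rangle=\int\beta:\nabla\phi J\,dx$. The matrix $\nabla\phi J$ is symmetric if and only if $\operatorname{div}\phi=0$.

Write $d(F)=\dist(F,SO(2))$ and $g(t)=\min\{t^2,t^p\}$. Our hypotheses on $W:\R^{2\times2}\to[0,\infty)$ are those of \cite{Gi}:
\begin{enumerate}
\item $W$ is continuous, and of class $C^2$ near $SO(2)$;
\item $W(RF)=W(F)$ for all $R\in SO(2)$ and all $F$;
\item $c\,g(d(F))\le W(F)\le C\,g(d(F))$ for all $F$.
\end{enumerate}
Constants may always depend on $W$, $p$ and $\mathbb S$. The tensor $\CC=D^2W(Id)$ vanishes on skew matrices and is positive definite on symmetric ones, where its inverse is denoted by $\CC^{-1}$. The function $g$ is comparable to a convex function, and $g(a+b)\le4g(a)+4g(b)$. Splitting at $f=1$ gives, for $f\ge0$,
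\begin{equation}\label{eq:holder}
\int_Uf^q\,dx\le|U|^{1-q/2}\Big(\int_Ug(f)\,dx\Big)^{q/2}+\int_Ug(f)\,dx,\qquad q\in\{1,p\}.
\end{equation}
The stretch $\mathcal U(F)=\sqrt{F^TF}-Id$ is smooth near $SO(2)$, and there $W(F)=W(Id+\mathcal U(F))$. At $R\in SO(2)$ it vanishes and has the differential $F\mapsto\sym(R^TF)$.

We recall the self-energy from \cite{BBS,GLP}. For $\xi\in\R^2$ there is a $(-1)$-homogeneous field $\eta_\xi$, linear in $\xi$ and smooth away from $0$, with $\curl\eta_\xi=\xi\delta_0$ and $\operatorname{div}\CC\eta_\xi=0$ in $\R^2$. The quadratic form
\[
\psi(\xi)=\frac12\int_{\partial B_1}\CC\eta_\xi:\eta_\xi\,d\HH
\]
is positive definite. For $R\in SO(2)$ its relaxation is
\[
\varphi(R,\xi)=\min\Big\{\sum_{k=1}^n\lambda_k\psi(R^T\xi_k):\ \sum_{k=1}^n\lambda_k\xi_k=\xi,\ n\in\mathbb N,\ \lambda_k\ge0,\ \xi_k\in\mathbb S\Big\}.
\]
We abbreviate $\varphi_R(\xi)=\varphi(R,R\xi)$, so that $\varphi_R\le\psi$ on $R^T\mathbb S$. The functions $\varphi(R,\cdot)$ are norms, uniformly equivalent to the Euclidean one. They inherit from $\psi$ the bound
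\begin{equation}\label{eq:phicont}
\varphi(R,\xi)\le(1+C|R-R'|)\,\varphi(R',\xi).
\end{equation}

Let $\theta_\eps\to0$ be the typical angle. We call $\theta_\eps=\eps|\log\eps|$ the \emph{critical} regime and $\eps|\log\eps|\ll\theta_\eps\ll1$ the \emph{supercritical} regime. On $\mathcal M(\Omega;\R^2)\times L^p(\Omega;\R^{2\times2})$ we set
\[
E_\eps(\mu,\beta)=\begin{cases}\dfrac1{\eps\theta_\eps|\log\theta_\eps|}\displaystyle\int_\Omega W(\beta)\,dx&\text{if }\mu=\curl\beta\in X_\eps(\Omega),\\[1ex]+\infty&\text{otherwise.}\end{cases}
\]
In the critical regime the prefactor is asymptotic to $(\eps|\log\eps|)^{-2}$, the one used in \cite{Gi}.

\begin{definition}\label{def:conv}
A sequence $(\mu_\eps,\beta_\eps)$ converges to $(\mu,\beta,R)\in\mathcal M(\Omega;\R^2)\times L^p(\Omega;\R^{2\times2})\times SO(2)$ if there are rotations $R_\eps\to R$ with
\[
\frac{R_\eps^T\beta_\eps-Id}{\theta_\eps}\rightharpoonup\beta\ \text{ in }L^p(\Omega;\R^{2\times2})\qquad\text{and}\qquad\frac{\mu_\eps}{\theta_\eps}\to\mu\ \text{ in }\mathcal D'(\Omega;\R^2).
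\]
\end{definition}

We shall use the following known results. In each, $U$ is a bounded, simply connected Lipschitz domain, and the constant is invariant under translations and dilations of $U$.
\begin{enumerate}
\item[(A)] \cite[Proposition A.1]{FJM}, in the form of \cite[Proposition 3.1]{Gi}. For $u\in W^{1,1}(U;\R^m)$ and $\lambda>0$ there is a set $G\subseteq U$ on which $u$ is $C\lambda$-Lipschitz, with $|U\setminus G|\le C\lambda^{-1}\int_{\{|\nabla u|>\lambda\}}|\nabla u|\,dx$.
\item[(B)] \cite[Theorem 1.3]{Gi}. If $\beta\in L^p(U;\R^{2\times2})$ and $\curl\beta$ is a finite measure, there is $R\in SO(2)$ with $\int_Ug(|\beta-R|)\,dx\le C\int_Ug(d(\beta))\,dx+C|\curl\beta|(U)^2$.
\item[(C)] \cite[Theorem 11]{GLP}. If $\beta\in L^1(U;\R^{2\times2})$, $\curl\beta$ is a finite measure, and $A$ is the mean of the skew part of $\beta$, then $\|\beta-A\|_{L^2}\le C\|\sym\beta\|_{L^2}+C|\curl\beta|(U)$.
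\item[(D)] \cite{BS}. For $f\in L^p(U)\cap W^{1,p}_{loc}(U)$ one has $\min_{a\in\R}\|f-a\|_{L^p}\le C\|\dist(\cdot,\partial U)\nabla f\|_{L^p}$.
\end{enumerate}

\subsection{Main Results}\label{sec:results}

\begin{theorem}\label{thm:gamma}
With respect to Definition \ref{def:conv}, the functionals $E_\eps$ have the following $\Gamma$-limits.
\begin{enumerate}
\item In the critical regime the limit is
\[
E^{crit}(\mu,\beta,R)=\frac12\int_\Omega\CC\beta:\beta\,dx+\int_\Omega\varphi\Big(R,\frac{d\mu}{d|\mu|}\Big)\,d|\mu|
\]
if $\beta\in L^2(\Omega;\R^{2\times2})$ and $\curl\beta=R^T\mu$, and $+\infty$ otherwise.
\item In the supercritical regime the limit is
\[
E^{sup}(\mu,\beta,R)=\int_\Omega\varphi\Big(R,\frac{d\mu}{d|\mu|}\Big)\,d|\mu|=\int_\Omega\varphi_R\Big(\frac{dD\omega}{d|D\omega|}\Big)\,d|D\omega|
\]
if $\beta=\omega J$ with $\omega\in BV(\Omega)$ and $R^T\mu=\curl\beta=-D\omega$, and $+\infty$ otherwise.
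\end{enumerate}
\end{theorem}

\begin{theorem}[Compactness]\label{thm:compact}
In either regime, let $\eps_j\to0$ and $\sup_jE_{\eps_j}(\mu_j,\beta_j)<\infty$. Then a subsequence converges in the sense of Definition \ref{def:conv} to a triplet with finite limit energy.
\end{theorem}

\begin{remark}
In the critical regime these are \cite[Theorems 1.1 and 1.2]{Gi} without the separation hypothesis. The strains converge in the same sense as there, up to the boundary. For the measures, weak-$*$ compactness is now false: arbitrarily many dipoles $\eps\eta_\xi(\cdot-x)-\eps\eta_\xi(\cdot-x')$ can be added at arbitrarily small cost by taking $x'$ close to $x$. Part 1 of Theorem \ref{thm:gamma} nevertheless also holds with weak-$*$ convergence of the measures, since we use the recovery sequence of \cite{Gi}.
\end{remark}

\begin{remark}
If $\CC$ is isotropic and $\mathbb S=\mathbb Z^2$, then $\psi(\xi)=c_0|\xi|^2$ and $\varphi(R,\xi)=c_0(|\xi_1|+|\xi_2|)$. A grain boundary with misorientation $\theta$ and inclination $\alpha$ to the lattice then has, to leading order, the energy $c_0(|\cos\alpha|+|\sin\alpha|)\,\eps\theta|\log\theta|$ per unit length. This is the leading term in \cite{RS}. In part 2, $\theta_\eps$ may tend to zero arbitrarily slowly.
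\end{remark}

Compactness rests on the next estimate. Set $\Theta(y)=y/\log(2+1/y)$ and $\Theta(0)=0$.

\begin{theorem}[Rigidity]\label{thm:rigidity}
There is $C=C(\Omega)$ such that for all $\eps>0$ and $\beta\in\AS_\eps(\Omega)$ there is $R\in SO(2)$ with
\[
\|\beta-R\|_{L^p(\Omega)}\le C\big(E^{1/2}+E^{1/p}+\Theta(E/\eps)\big),\qquad E=\int_\Omega W(\beta)\,dx.
\]
\end{theorem}

The recovery sequences for $E^{sup}$ show that $\Theta(y)$ cannot be replaced by a function which is $o(\Theta(y))$ as $y\to0$.

All three theorems are derived from the following local estimate. Fix an even $\rho\in C_c^\infty(B_1)$ with $0\le\rho\le1$ and $\int\rho\,dx=1$, and put $\rho_r=r^{-2}\rho(\cdot/r)$.

\begin{theorem}[Local estimate]\label{thm:local}
There are constants $C,\ell_0$ and a function $\alpha(\ell)\to0$ as $\ell\to\infty$ with the following property. Let $\eps,r>0$, $\beta\in\AS_\eps(B_{4r}(x))$, $\mu=\curl\beta$ and $E=\int_{B_{4r}(x)}W(\beta)\,dy$. Then there is $R\in SO(2)$ with
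\begin{equation}\label{eq:rough}
\int_{B_{2r}(x)}g(|\beta-R|)\,dy\le C\big(E+\eps^{-2}E^2\big).
\end{equation}
If $\ell=\log(r/\eps)\ge\ell_0$ and $E\le\eps^2\ell^9$, then moreover
\begin{equation}\label{eq:sharp}
\eps\ell\,\varphi\big(R,\mu*\rho_r(x)\big)\le\big(W(\beta)\1_{\{d(\beta)>\eps/r\}}\big)*\rho_r(x)+\alpha(\ell)\frac E{r^2}.
\end{equation}
\end{theorem}

\section{A Sharp Estimate for the Averaged Dislocation Density}\label{sec:local}

This section contains the proof of Theorem \ref{thm:local}. Replacing $\beta$ by $\beta(x+\eps\,\cdot)$ and $r$ by $r/\eps$, we assume $\eps=1$ and $x=0$.

\subsection{The Lattice Scale}

Below the lattice scale, a nonzero circulation forces a large strain. The next two lemmas exploit this. In both, $h>0$ is a sufficiently small constant depending only on $\mathbb S$.

\begin{lemma}\label{lem:lattice}
If $B$ is a ball of radius at most $h$ and $\beta\in\AS_1(B)$, there is $R\in SO(2)$ with $\int_Bg(|\beta-R|)\,dx\le C\int_BW(\beta)\,dx$.
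\end{lemma}

\begin{proof}
Let $b_1^*,b_2^*$ be the dual basis. The curl of $\beta^Tb_k^*$ is a finite sum $\sum_in_i\delta_{z_i}$ with $n_i\in\mathbb Z$. Hence $\beta^Tb_k^*=\nabla w+\sum_i\frac{n_i}{2\pi}\frac{J(z-z_i)}{|z-z_i|^2}$ for some $w\in W^{1,p}(B)$. In complex notation, the map
\[
u_k=e^{2\pi iw}\prod_i\Big(\frac{z-z_i}{|z-z_i|}\Big)^{n_i}\in W^{1,p}(B;S^1)
\]
satisfies $\nabla u_k=2\pi iu_k\,\beta^Tb_k^*$.

Apply (A) to $u=(u_1,u_2)$, with a fixed $\lambda$ so large that $|\nabla u|>\lambda$ implies $|\beta|\ge3$. Since $|\beta|\le CW(\beta)$ on that set, $|B\setminus G|\le C\int_BW(\beta)\,dx$. For small $h$ the set $u_k(G)$ has diameter at most $1$, so a branch of the argument is smooth and uniformly Lipschitz near it. Thus $v=\frac1{2\pi}\sum_k\arg(u_k)b_k$ is $C$-Lipschitz on $G$. Extend it to a $C$-Lipschitz map on $B$. Then $\nabla v=\beta$ almost everywhere on $G$, and so $\int_Bg(d(\nabla v))\,dx\le C\int_BW(\beta)\,dx$.

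Now (B), applied to $\nabla v$, gives $R$ and the required bound on $G$. On $B\setminus G$ use $g(|\beta-R|)\le C+CW(\beta)$.
\end{proof}

\begin{lemma}\label{lem:dipoles}
Let $r\ge h/2$, $\beta\in\AS_1(B_{4r})$, $\mu=\curl\beta$ and $E=\int_{B_{4r}}W(\beta)\,dx$. For $0<t\le h$ and almost every translate $q\Subset B_{4r}$ of $[0,t)^2$,
\begin{equation}\label{eq:square}
|\mu(q)|\le Ct^{p-1}\int_{\partial q}W(\beta)\,d\HH.
\end{equation}
If $r\ge h$, there is $\nu\in X_1(\R^2)$ with $|\nu|(\R^2)\le CE$ and
\[
\Big|\int\phi\cdot d(\mu-\nu)\Big|\le CE\|\nabla\phi\|_\infty\qquad\text{for all }\phi\in C_c^\infty(B_{2r};\R^2).
\]
\end{lemma}

\begin{proof}
For almost every translate, $\mu(q)$ is the circulation of $\beta$ along $\partial q$. Let $b_0$ be the minimal length of a nonzero vector in $\mathbb S$, and suppose $\mu(q)\ne0$. The part of $\partial q$ where $|\beta|\le b_0/(8t)$ contributes at most $b_0/2\le|\mu(q)|/2$. If $h\le b_0/24$, then on the remaining part $|\beta|\ge3$ and $|\beta|\le Ct^{p-1}|\beta|^p\le Ct^{p-1}W(\beta)$. This proves \eqref{eq:square}.

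For $y\in[0,h)^2$ take the half-open squares of the grid $y+h\mathbb Z^2$ which meet $B_{2r}$. Subdivide them into squares $q$ of side $t_j=2^{-j}h$ with centers $z_q$, and set $\nu_j=\sum_q\mu(q)\delta_{z_q}$. By \eqref{eq:square} and Fubini's theorem, the average of $t_j|\nu_j|(\R^2)$ over $y$ is at most $Ct_j^{p-1}E$. As $p>1$, some $y$ satisfies
\[
\sum_{j\ge0}t_j|\nu_j|(\R^2)\le CE.
\]
The measure $\nu_{j-1}$ arises from $\nu_j$ by moving each atom by at most $t_j$, and $\int\phi\cdot d\nu_j\to\int\phi\cdot d\mu$. Hence $\nu=\nu_0$ has both properties.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rough}]
For $2r\le h$ this is Lemma \ref{lem:lattice}. Otherwise let $\bar\beta(x)$ be the mean of $\beta$ over the square of side $h/4$ centered at $x$. By \eqref{eq:square} and Fubini's theorem, $\|\curl\bar\beta\|_{L^1(B_{2r})}\le CE$. Cover $B_{2r}$ by balls $B_{h/2}(x_i)$ such that the balls $B_h(x_i)\subseteq B_{4r}$ have bounded overlap. Lemma \ref{lem:lattice} on each $B_h(x_i)$ and Jensen's inequality give $\int_{B_{2r}}g(|\beta-\bar\beta|)\,dx\le CE$. Applying (B) to $\bar\beta$ on $B_{2r}$ proves the claim.
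\end{proof}

\subsection{A Test Stress}

For symmetric fields we write $\langle\sigma,\sigma'\rangle=\int_{\R^2}\CC^{-1}\sigma:\sigma'\,dx$. We first split the stress of a single dislocation into compactly supported pieces, one for each scale.

\begin{lemma}\label{lem:profile}
There are divergence-free fields $\phi_a\in C_c^\infty(B_{1/2};\R^2)$, linear in $a\in\R^2$, such that $\sigma_a^t=\nabla(\phi_a(\cdot/t))J$ satisfies
\[
\phi_a(0)\cdot a=2\psi(a)\qquad\text{and}\qquad\int_s^\infty\langle\sigma_a^s,\sigma_a^t\rangle\frac{dt}t=\psi(a)\quad\text{for all }s>0.
\]
\end{lemma}

\begin{proof}
Since $\CC\eta_a$ is symmetric and divergence-free on $\R^2$, it has an Airy function: $\CC\eta_a=\nabla(J\nabla U_a)J$, with $U_a$ linear in $a$ and smooth away from $0$. Take $\zeta\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$. Set $v=J\nabla(\zeta U_a)$ and $\phi_a(x)=-\nabla v(x)x$ for $x\ne0$. Then
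\[
\nabla\phi_a(tx)=-\frac d{dt}\big(t\nabla v(tx)\big).
\]
This matrix is trace-free, and by homogeneity it vanishes near the origin. So $\phi_a$ is divergence-free and extends smoothly to $0$. Integration in $t$ gives
\[
\int_0^\infty\sigma_a^t(x)\frac{dt}t=\int_0^\infty\sigma_a^1(tx)\,dt=\CC\eta_a(x).
\]
Using polar coordinates we obtain
\[
\phi_a(0)\cdot a=\int\sigma_a^1:\eta_a\,dx=\int_{\partial B_1}\CC\eta_a:\eta_a\,d\HH=2\psi(a).
\]
Likewise $\int_0^\infty\langle\sigma_a^1,\sigma_a^t\rangle\frac{dt}t=\int\sigma_a^1:\eta_a\,dx=2\psi(a)$. The product $\langle\sigma_a^s,\sigma_a^t\rangle$ depends only on $t/s$ and is symmetric in $s$ and $t$. Hence the range $t>s$ contributes one half of this value.
\end{proof}

\begin{proposition}\label{prop:stress}
Let $R\in SO(2)$, $0<s_0<s_1$, $\nu\in X_1(\R^2)$ and $m=|\nu|(\R^2)$. There is a divergence-free $\phi\in C_c^\infty(\supp\nu+B_{s_1};\R^2)$ with $|\nabla\phi|\le C/s_0$ such that $\sigma=\nabla\phi J$ satisfies
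\[
\int\phi\cdot d(R^T\nu)-\frac12\langle\sigma,\sigma\rangle\ge\varphi\big(R,\nu(\R^2)\big)\log\frac{s_1}{s_0}-Cm\log(2+m).
\]
The constant does not depend on $R,s_0,s_1,\nu$.
\end{proposition}

\begin{proof}
We may assume $\nu\neq0$. Write $R^T\nu=\sum_{x\in P}\xi_x\delta_x$, where $P=\supp\nu$ has $n\le Cm$ points.

\medskip\noindent\textbf{Step 1.} \emph{Merging.}
At the start every point of $P$ is a cluster and is its own center. In step $j=1,\dots,n-1$ choose two centers at minimal distance $t_j$ and unite their clusters. The union keeps the center of the cluster with more points, ties being broken arbitrarily. The set of centers decreases, so $t_1\le\dots\le t_{n-1}$. Altogether $2n-1$ clusters occur.

Let $P_t$ be the set of centers after all steps with $t_j\le t$, and let $\pi_t:P\to P_t$ send each point to the center of its cluster. Distinct points of $P_t$ are more than $t$ apart. If the center assigned to $x$ changes in step $j$, it moves by $t_j$, and the cluster of $x$ at least doubles in size. This happens at most $\log_2n$ times. Since $\int_{t_j}^\infty t_jt^{-2}\,dt=1$, we get
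\begin{equation}\label{eq:moves}
\int_0^\infty|\pi_t(x)-x|\frac{dt}{t^2}\le\log_2n\qquad\text{for all }x\in P.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Definition of $\phi$.}
For $\xi\in R^T\mathbb S$ let $a(\xi)=\lambda\xi$ with $\lambda=\min\{1,\Lambda/|\xi|\}$, and $a(0)=0$. If the constant $\Lambda$ is large enough, then
\begin{equation}\label{eq:gain}
\phi_{a(\xi)}(0)\cdot\xi-\psi(a(\xi))=(2\lambda-\lambda^2)\psi(\xi)\ge\lambda\psi(\xi)\ge\varphi_R(\xi).
\end{equation}
Indeed, for $\lambda=1$ the last step is $\psi\ge\varphi_R$, and otherwise $\lambda\psi(\xi)\ge c\Lambda|\xi|$. For $x\in P_t$ let $\xi_x(t)=\sum_{\pi_t(y)=x}\xi_y$ and $a_x(t)=a(\xi_x(t))$. Define
\[
\phi^{(t)}=\sum_{x\in P_t}\phi_{a_x(t)}\Big(\frac{\cdot-x}t\Big),\qquad\sigma^{(t)}=\nabla\phi^{(t)}J,\qquad\phi=\int_{s_0}^{s_1}\phi^{(t)}\frac{dt}t.
\]
The summands of $\phi^{(t)}$ have disjoint supports and $|a_x(t)|\le\Lambda$. Thus $|\nabla\phi^{(t)}|\le C/t$ and $|\nabla\phi|\le C/s_0$.

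\medskip\noindent\textbf{Step 3.} \emph{The linear term.}
Replacing $\phi^{(t)}(x)$ by $\phi^{(t)}(\pi_t(x))$ and using \eqref{eq:moves}, we find
\begin{equation}\label{eq:lin}
\int\phi\cdot d(R^T\nu)\ge\int_{s_0}^{s_1}\sum_{x\in P_t}\phi_{a_x(t)}(0)\cdot\xi_x(t)\frac{dt}t-Cm\log_2n.
\end{equation}

\medskip\noindent\textbf{Step 4.} \emph{The quadratic term.}
By symmetry,
\[
\frac12\langle\sigma,\sigma\rangle=\int_{s_0}^{s_1}\sum_{x\in P_s}\Big(\int_s^{s_1}\big\langle\sigma^s_{a_x(s)}(\cdot-x),\sigma^{(t)}\big\rangle\frac{dt}t\Big)\frac{ds}s.
\]
Fix $s$ and $x\in P_s$, and write $a=a_x(s)$. Let $t^*>s$ be the smaller of $s_1$ and the time at which the present cluster of $x$ is united with another one. For $s\le t<t^*$ the point $x$ is still a center, $a_x(t)=a$, and the other summands of $\sigma^{(t)}$ vanish on $B_{t/2}(x)$. So the scalar product equals $\langle\sigma_a^s,\sigma_a^t\rangle$. For $t\ge t^*$ both products are $O(s/t)$, because $\|\sigma_a^s\|_{L^1}\le Cs$. By Lemma \ref{lem:profile} the inner integral is at most $\psi(a)+Cs/t^*$.

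The number $t^*$ depends only on the cluster. Each cluster therefore contributes an error of at most $C\int_0^{t^*}\frac s{t^*}\frac{ds}s=C$, and
\begin{equation}\label{eq:quad}
\frac12\langle\sigma,\sigma\rangle\le\int_{s_0}^{s_1}\sum_{x\in P_t}\psi(a_x(t))\frac{dt}t+Cn.
\end{equation}
Subtract \eqref{eq:quad} from \eqref{eq:lin}. Then \eqref{eq:gain} and $\sum_{x\in P_t}\varphi_R(\xi_x(t))\ge\varphi(R,\nu(\R^2))$ give the result.
\end{proof}

\subsection{Proof of the Local Estimate}

For every $\delta\in(0,1]$, every symmetric matrix $\sigma$ and every $F\in\R^{2\times2}$,
\begin{equation}\label{eq:young}
\sigma:(F-Id)-\tfrac12\CC^{-1}\sigma:\sigma\le(1+\delta)W(F)+C_\delta|\sigma|\,g(|F-Id|).
\end{equation}
Indeed, if $|F-Id|\le c_\delta$ with $c_\delta$ small, then $S=\mathcal U(F)=\sym(F-Id)+O(|F-Id|^2)$ and
\[
(1+\delta)W(F)\ge\tfrac12\CC S:S\ge\sigma:S-\tfrac12\CC^{-1}\sigma:\sigma.
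\]
Otherwise $|F-Id|\le C_\delta\,g(|F-Id|)$.

For the measure of Lemma \ref{lem:dipoles}, the error $m\log(2+m)$ in Proposition \ref{prop:stress} may exceed $E$. We therefore apply the proposition twice: first to reduce the mass, and then to obtain the sharp constant.

\begin{proof}[Proof of \eqref{eq:sharp}]
Recall that $\ell=\log r$ is large and $E\le\ell^9$. The rotation from \eqref{eq:rough} satisfies
\begin{equation}\label{eq:rough9}
\int_{B_{2r}}g(|\beta-R|)\,dx\le C\ell^9E.
\end{equation}

\noindent\textbf{Step 1.} \emph{Coarsening.}
Let $r'\in\{2r,\frac32r\}$ and $\ell^9\le\Delta\le s_0<s_1\le re^{-\sqrt\ell}$. Suppose that $\nu\in X_1(\R^2)$ has mass $m\le CE$ and that
\begin{equation}\label{eq:flat}
\Big|\int\phi\cdot d(\mu-\nu)\Big|\le CE\Delta\|\nabla\phi\|_\infty\qquad\text{for all }\phi\in C_c^\infty(B_{r'};\R^2).
\end{equation}
As $\nu$ has at most $C\ell^9$ atoms, the connected components of $\supp\nu+B_{s_1}$ have diameter at most $C\ell^9s_1\le r/2$. Let $V_j$ be the components contained in $B_{r'}$. The others do not meet $B_{r'-r/2}$. Choose $z_j\in V_j$. Then the coarsened measure $\sum_j\nu(V_j)\delta_{z_j}$ satisfies \eqref{eq:flat} with $r'-r/2$ and $\ell^9s_1$ in place of $r'$ and $\Delta$.

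Let $\phi_j$ and $\sigma_j$ be given by Proposition \ref{prop:stress} for the restriction of $\nu$ to $V_j$. They are supported in $V_j$, and
\[
\int\phi_j\cdot d(R^T\mu)=\int_{V_j}\sigma_j:(R^T\beta-Id)\,dx.
\]
Given weights $c_j\in[0,1]$, use \eqref{eq:flat} with $\phi=\sum_jc_jR\phi_j$, whose gradient is bounded by $C/s_0$. Together with \eqref{eq:young} and \eqref{eq:rough9} this yields
\begin{equation}\label{eq:coarse}
\log\frac{s_1}{s_0}\sum_jc_j\varphi(R,\nu(V_j))\le(1+\delta)\sum_jc_j\int_{V_j}W(\beta)\,dx+C_\delta\frac{\Delta}{s_0}E+Cm\log\ell.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Reduction of the mass.}
Apply Step 1 to the measure of Lemma \ref{lem:dipoles}, with $r'=2r$, $\Delta=s_0=\ell^9$, $s_1=e^{\sqrt\ell}$ and $c_j=\delta=1$. By \eqref{eq:coarse} the coarsened measure $\nu'$ has mass
\[
m'\le CE\,\ell^{-1/2}\log\ell.
\]
It satisfies \eqref{eq:flat} with $r'=\frac32r$ and $\Delta=\ell^9e^{\sqrt\ell}$.

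\medskip\noindent\textbf{Step 3.} \emph{The sharp bound.}
Let $\chi=\rho(\cdot/r)$. Apply Step 1 to $\nu'$, with $s_0=e^{2\sqrt\ell}$, $s_1=re^{-\sqrt\ell}$ and $c_j=\chi(z_j)$. Below, $o(1)$ refers to $\ell\to\infty$ with $\delta$ fixed, and is uniform in $\beta$. We have $\log(s_1/s_0)=\ell-3\sqrt\ell$, and the last two terms in \eqref{eq:coarse} are $o(1)E$. Moreover, \eqref{eq:flat} for the new coarsened measure gives
\[
\Big|\int\chi\,d\mu-\sum_jc_j\nu'(V_j)\Big|\le C\ell^9e^{-\sqrt\ell}E.
\]
On $V_j$ we have $|\chi-c_j|\le C\ell^9e^{-\sqrt\ell}$. Finally, $\bigcup_jV_j$ has area at most $CEs_1^2$. The part of it where $d(\beta)\le1/r$ thus carries energy at most $CEs_1^2/r^2=o(1)E$. Inserting these facts in \eqref{eq:coarse}, we obtain
\[
\ell\,\varphi\Big(R,\int\chi\,d\mu\Big)\le\int_{\{d(\beta)>1/r\}}\chi W(\beta)\,dx+(\delta+o(1))E.
\]
Since $\delta$ is arbitrary, division by $r^2$ gives \eqref{eq:sharp}.
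\end{proof}

\section{A Rigidity Estimate without a Curl Term}\label{sec:rigidity}

We now prove Theorem \ref{thm:rigidity}. The main step replaces $\beta$ by a small, smooth strain whose curl obeys the sharp bound. To construct it we mollify, and then cut off the regions where the energy or the rotation is large. For $0<\eps\le\theta<1$ set
\begin{equation}\label{eq:param}
L=|\log\theta|,\qquad\tau=\theta e^{\sqrt L},\qquad\gamma=\tau L^{-6},\qquad r=\eps/\gamma,\qquad K=L^8.
\end{equation}
Here $r$ is the mollification length, while $\tau$ and $K$ are the cut-off levels for the angle and the energy. As $\theta\to0$,
\[
r\le L^6e^{-\sqrt L},\qquad\log(r/\eps)=(1+o(1))L,\qquad\tau^2=o(\theta),\qquad\theta=o(\gamma).
\]
For a ball $D$, the concentric ball with $\lambda$ times its radius is denoted by $\lambda D$.

\begin{proposition}\label{prop:effective}
Fix a ball $D$ and $M>0$. Let $0<\eps\le\theta\le\theta_0(D,M)$, and let $\beta\in\AS_\eps(4D)$ satisfy $E=\int_{4D}W(\beta)\,dx\le M\eps\theta L$. Put $\beta_r=\beta*\rho_r$. Then there are $R\in SO(2)$ and a smooth field $\tilde\beta:D\to\R^{2\times2}$ such that
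\begin{enumerate}
\item[(a)] $\|\beta-\beta_r\|_{L^p(D)}\le CE^{1/2}+o(\theta)$;
\item[(b)] $\|R^T\beta_r-Id-\tilde\beta\|_{L^p(D)}=o(\theta)$, \ $|\tilde\beta|\le C\tau$, \ and \ $\|\sym\tilde\beta\|_{L^2(D)}^2\le CE$;
\item[(c)] $\eps L\,\varphi_R(\curl\tilde\beta)\le\big(W(\beta)\1_{\{d(\beta)>\gamma\}}\big)*\rho_r+e$ in $D$, where $\|e\|_{L^1(D)}\le o(1)E$.
\end{enumerate}
The constants depend on $D$ and $M$. The symbol $o$ refers to $\theta\to0$ and is uniform in $\eps$ and $\beta$.
\end{proposition}

\begin{proof}
By \eqref{eq:rough} and Jensen's inequality there is $R\in SO(2)$ with
\begin{equation}\label{eq:global}
\int_Dg(|\beta_r-R|)\,dx\le C(E+\eps^{-2}E^2)\le C\theta^2L^2.
\end{equation}
Fix a smooth $\zeta$ with $\1_{B_4}\le\zeta\le\1_{B_5}$. For $x\in D$ define the local energy
\[
k(x)=\eps^{-2}\int\zeta\Big(\frac{y-x}r\Big)W(\beta(y))\,dy.
\]
Then
\begin{equation}\label{eq:k}
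k\le\eps^{-2}E\qquad\text{and}\qquad\gamma^2\int_D\big(k+r|\nabla k|\big)\,dx\le CE.
\end{equation}
Let $R_x$ be the rotation which Theorem \ref{thm:local} provides on $B_{4r}(x)$. With $k=k(x)$ it satisfies
\begin{equation}\label{eq:Rx}
\fint_{B_{2r}(x)}g(|\beta-R_x|)\,dy\le C\gamma^2(k+k^2).
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{Proof of (a).}
By \eqref{eq:holder} and \eqref{eq:Rx},
\[
\fint_{B_r(x)}|\beta-\beta_r|^p\,dy\le C\fint_{B_{2r}(x)}|\beta-R_x|^p\,dy\le C\gamma^p(k^{p/2}+k^p)+C\gamma^2(k+k^2).
\]
Integrating over $x\in D$ and using \eqref{eq:k}, we get
\[
\|\beta-\beta_r\|_{L^p(D)}^p\le C\big(E^{p/2}+r^{2-p}(E/\eps)^p+E+\eps^{-2}E^2\big).
\]
The last three terms are $o(\theta^p)$, because $E/\eps\le M\theta L$ and $r^{2-p}L^p\to0$.

\medskip\noindent\textbf{Step 2.} \emph{Polar decomposition.}
Let $U=\{x\in D:k(x)<3K\}$, and note that $\gamma K^2\to0$. At a point $x\in U$, \eqref{eq:holder} and \eqref{eq:Rx} give
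\begin{equation}\label{eq:full}
|\beta_r-R_x|+r|\nabla\beta_r|\le C\fint_{B_{2r}(x)}|\beta-R_x|\,dy\le C\gamma\sqrt{Kk}.
\end{equation}
The symmetric part is smaller. For all $F$ we have $|\sym(R_x^TF-Id)|\le d(F)+Cg(|F-R_x|)$, and the mean of $d(\beta)$ over $B_r(x)$ is at most $C\gamma\sqrt k$. Hence, at $x$,
\[
|\sym(R_x^T\beta_r-Id)|+r\sum_i|\sym(R_x^T\partial_i\beta_r)|\le C\gamma\sqrt k+C\gamma^2Kk\le C\gamma\sqrt k.
\]
By \eqref{eq:full}, $\beta_r$ is uniformly close to $SO(2)$ in $U$. It therefore has a smooth polar decomposition
\[
\beta_r=Q(Id+S),\qquad S=\mathcal U(\beta_r),\qquad Q=Re^{\vartheta J},\qquad\vartheta:U\to\R/2\pi\mathbb Z.
\]
Expand $\mathcal U$ and its differential at $R_x$. By \eqref{eq:full} the resulting errors in $S$ and $r\nabla S$ are $O(\gamma^2Kk)$. Thus
\begin{equation}\label{eq:S}
|S|+r|\nabla S|\le C\gamma\sqrt k\le C\tau,\qquad r|\nabla\vartheta|\le C\gamma\sqrt{Kk}\qquad\text{in }U.
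\end{equation}
The product rule gives
\begin{equation}\label{eq:curl}
Q^T\curl\beta_r=\curl S-\nabla\vartheta+JSJ\nabla\vartheta.
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{Truncation and proof of (b).}
We represent angles in $(-\pi,\pi]$. Choose a smooth $T:\R/2\pi\mathbb Z\to\R$ with
\[
T(t)=t\ \text{ for }|t|\le\tau,\qquad T(t)=0\ \text{ for }|t|\ge4\tau,\qquad|T'|\le1,\qquad|T''|\le C/\tau.
\]
Let $\chi=\chi_0(k/K)$, where $\chi_0$ is smooth and $\1_{(-\infty,1]}\le\chi_0\le\1_{(-\infty,2]}$. Define
\[
\tilde\beta=\chi\,\big(T(\vartheta)J+T'(\vartheta)S\big)\ \text{ in }U,\qquad\tilde\beta=0\ \text{ in }D\setminus U.
\]
The bounds on $|\tilde\beta|$ and $\sym\tilde\beta$ follow from \eqref{eq:S} and \eqref{eq:k}.

Since $Q$ is the rotation closest to $\beta_r$, we have $|S|\le|\beta_r-R|$ and $|\vartheta|\le4|\beta_r-R|$ in $U$. In particular $|\tilde\beta|\le C|\beta_r-R|$ in $D$. Let
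\[
Z=\{k>K\}\cup\{|\beta_r-R|>\tau/4\}.
\]
Outside $Z$ we have $\chi=1$ and $|\vartheta|\le\tau$, so
\[
R^T\beta_r-Id-\tilde\beta=e^{\vartheta J}(Id+S)-Id-\vartheta J-S=O(\tau^2)=o(\theta).
\]
By \eqref{eq:k}, \eqref{eq:global} and $E\le M\theta^2L$,
\[
|Z|\le\frac{CE}{\gamma^2K}+\frac{C\theta^2L^2}{\tau^2}\le CL^5e^{-2\sqrt L}.
\]
Hence \eqref{eq:holder} gives $\int_Z|\beta_r-R|^p\,dx\le C|Z|^{1-p/2}(\theta L)^p+C\theta^2L^2=o(\theta^p)$. This proves (b).

\medskip\noindent\textbf{Step 4.} \emph{Proof of (c).}
For a scalar $w$ and a matrix field $A$ one has $\curl(wA)=w\curl A+AJ\nabla w$. With \eqref{eq:curl} we obtain in $U$
\begin{align*}
\curl\tilde\beta&=\chi T'(\vartheta)\,Q^T\curl\beta_r+f,\\
f&=\chi\big(T''(\vartheta)Id-T'(\vartheta)J\big)SJ\nabla\vartheta+\big(T(\vartheta)J+T'(\vartheta)S\big)J\nabla\chi.
\end{align*}
From \eqref{eq:S}, \eqref{eq:k} and \eqref{eq:param} it follows that
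\[
\int_U|f|\,dx\le C\frac{\sqrt K}{\tau r}\int_D\gamma^2k\,dx+C\frac\tau K\int_D|\nabla k|\,dx\le C\frac E\eps\Big(\frac{\sqrt K}{L^6}+\frac{L^6}K\Big)\le\frac{CE}{\eps L^2}.
\]
Thus $\eps L\|f\|_{L^1}\le CE/L$. At points $x$ where $\chi T'(\vartheta)\ne0$, the rotations $R$, $Q(x)$ and $R_x$ differ by $o(1)$. By \eqref{eq:phicont},
\[
\varphi_R\big(\chi T'(\vartheta)Q^T\curl\beta_r\big)\le(1+o(1))\,\varphi(R_x,\curl\beta_r).
\]
For small $\theta$ we have $3K\le\log^9(r/\eps)$, so \eqref{eq:sharp} applies at every $x\in U$. Its error term is $o(1)\gamma^2k$, whose integral is $o(1)E$. Its main term has integral at most $E$, so the factors $1+o(1)$ can also be absorbed in $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
\textbf{Step 1.} \emph{Interior estimate.}
We claim that for $\beta\in\AS_\eps(B_4)$ with energy $E$,
\begin{equation}\label{eq:interior}
\min_{R\in SO(2)}\int_{B_1}|\beta-R|^p\,dx\le C\big(E^{p/2}+E+\Theta(E/\eps)^p\big).
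\end{equation}
Let $y=E/\eps$, and let $y_0$ be a small constant. If $y\ge y_0$, use $|\beta-Id|^p\le C+CW(\beta)$. If $y\le\eps$, use \eqref{eq:rough} and \eqref{eq:holder}.

If $\eps<y<y_0$, put $\theta=\max\{\eps,\Theta(y)\}\le y$. Then $L\ge|\log y|\ge\frac12\log(2+1/y)$, and therefore $E\le2\eps\theta L$. Apply Proposition \ref{prop:effective}. By (c), $\|\curl\tilde\beta\|_{L^1}\le C\theta$. By (C) and (b) there is $a\in\R$ with $|a|\le C\tau$ and $\|\tilde\beta-aJ\|_{L^2}\le C(E^{1/2}+\theta)$. As $e^{aJ}=Id+aJ+o(\theta)$, properties (a) and (b) give
\[
\|\beta-Re^{aJ}\|_{L^p(B_1)}\le C(E^{1/2}+\theta).
\]
Since $\eps\le E^{1/2}$ in this case, \eqref{eq:interior} follows.

\medskip\noindent\textbf{Step 2.} \emph{Estimate up to the boundary.}
We follow the covering argument of \cite{FJM}. Take a Whitney covering by balls $D_i$ whose radii $s_i\le1$ are comparable to their distance from $\partial\Omega$, such that the $\frac12D_i$ cover $\Omega$ and the $4D_i\subseteq\Omega$ have bounded overlap. Let $E_i\le E$ be the energy in $4D_i$. Rescaling \eqref{eq:interior} gives rotations $R_i$ with
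\[
\int_{D_i}|\beta-R_i|^p\,dx\le C\Big(s_i^{2-p}E_i^{p/2}+E_i+s_i^2\,\Theta\Big(\frac{E_i}{\eps s_i}\Big)^p\Big).
\]
If $E=0$, then $\beta$ is a constant rotation, so let $E>0$. The function $\Theta(y)/y$ is increasing, and $\Theta(y/s)\le Cs^{-1}(1+|\log s|)\Theta(y)$ for $s\le1$. Since $p<2$, the last term is at most
\[
Cs_i^{2-p}(1+|\log s_i|)^p\Big(\frac{E_i}E\Big)^p\Theta(E/\eps)^p\le C\frac{E_i}E\,\Theta(E/\eps)^p.
\]
With $\sum_iE_i\le CE$, $\sum_is_i^2\le C$ and H\"older's inequality we arrive at
\[
N:=\sum_i\int_{D_i}|\beta-R_i|^p\,dx\le C\big(E^{p/2}+E+\Theta(E/\eps)^p\big).
\]
Let $(\chi_i)$ be a partition of unity subordinate to $(D_i)$ with $|\nabla\chi_i|\le C/s_i$, and set $\bar R=\sum_i\chi_iR_i$. Then $\bar R-\beta=\sum_i\chi_i(R_i-\beta)$ and $\nabla\bar R=\sum_i(R_i-\beta)\otimes\nabla\chi_i$. By (D) there is a constant matrix $F$ with $\|\beta-F\|_{L^p(\Omega)}^p\le CN$. Since also $\|d(\beta)\|_{L^p(\Omega)}^p\le N$, we may replace $F$ by a closest rotation.
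\end{proof}

\section{Proof of the $\Gamma$-Limit Result}\label{sec:gamma}

Given $\eps_j\to0$, we write $\theta_j=\theta_{\eps_j}$ and define $L_j,\gamma_j,r_j$ by \eqref{eq:param}. The ratio $\kappa_j=\eps_jL_j/\theta_j$ tends to $1$ in the critical regime and to $0$ in the supercritical regime.

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By assumption, $\int_\Omega W(\beta_j)\,dx\le M\eps_j\theta_jL_j\le C\theta_j^2$ for some $M$.

\medskip\noindent\textbf{Step 1.} \emph{Convergence of the strains.}
Since $\Theta(M\theta_jL_j)\le C\theta_j$, Theorem \ref{thm:rigidity} yields rotations $R_j$ for which $G_j=(R_j^T\beta_j-Id)/\theta_j$ is bounded in $L^p$. Along a subsequence, $R_j\to R$ and $G_j\rightharpoonup\beta$. Consequently $\mu_j/\theta_j=R_j\curl G_j\to\mu:=R\curl\beta$ in distributions.

The remaining steps use only these convergences and the energy bound.

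\medskip\noindent\textbf{Step 2.} \emph{The limit $\mu$ is a finite measure.}
Consider the part of the energy stored at large strains,
\[
\lambda_j=(\eps_j\theta_jL_j)^{-1}\,W(\beta_j)\1_{\{d(\beta_j)>\gamma_j\}}\,dx.
\]
We claim that $\mu\in\mathcal M(\Omega;\R^2)$ and
\begin{equation}\label{eq:self}
\int_\Omega\varphi\Big(R,\frac{d\mu}{d|\mu|}\Big)\,d|\mu|\le\liminf_j\lambda_j(\Omega).
\end{equation}
Pass to a subsequence which realizes the lower limit and along which $\lambda_j\stackrel*\rightharpoonup\lambda$. Fix a ball $D$ with $4D\subseteq\Omega$, and let $\hat R_j$ and $\tilde\beta_j$ be given by Proposition \ref{prop:effective}. By (a) and (b), $\|\beta_j-\hat R_j\|_{L^p(D)}\to0$, so $\hat R_j\to R$.

As $r_j\to0$, we have $G_j*\rho_{r_j}\rightharpoonup\beta$ in $L^p(D)$. Hence (b) implies $\curl\tilde\beta_j/\theta_j\to R^T\mu$ in $\mathcal D'(D;\R^2)$. By (c),
\[
\varphi_{\hat R_j}\big(\curl\tilde\beta_j/\theta_j\big)\le\lambda_j*\rho_{r_j}+e_j,\qquad\|e_j\|_{L^1(D)}\to0.
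\]
In particular these curls are bounded in $L^1(D)$, and $\mu$ is a measure in $D$. Multiply by a nonnegative function in $C_c(D)$ and integrate. Then \eqref{eq:phicont} and Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP} give
\[
\varphi\Big(R,\frac{d\mu}{d|\mu|}\Big)|\mu|\le\lambda
\]
as measures on $D$. Such balls cover $\Omega$, so the inequality holds on $\Omega$. This proves \eqref{eq:self}.

\medskip\noindent\textbf{Step 3.} \emph{The symmetric part of $\beta$.}
Let $\Omega_j=\{|\beta_j-R_j|\le\gamma_j\}$. Then $|\Omega\setminus\Omega_j|\le C(\theta_j/\gamma_j)^p\to0$. Since $\gamma_j^2/\theta_j\to0$,
\[
S_j:=\theta_j^{-1}\1_{\Omega_j}\,\mathcal U(\beta_j)=\1_{\Omega_j}\sym G_j+O(\gamma_j^2/\theta_j)\rightharpoonup\sym\beta\quad\text{in }L^p.
\]
On $\Omega_j$ we have $W(\beta_j)=W(Id+\theta_jS_j)$, where $\theta_jS_j$ is symmetric and tends to zero uniformly. Taylor's formula and the coercivity of $\CC$ on symmetric matrices give
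\begin{equation}\label{eq:elastic}
\frac1{\eps_j\theta_jL_j}\int_{\{d(\beta_j)\le\gamma_j\}}W(\beta_j)\,dx\ge\frac{1-o(1)}{2\kappa_j}\int_\Omega\CC S_j:S_j\,dx.
\end{equation}
In the supercritical regime it follows that $S_j\to0$ in $L^2$. So $\beta=\omega J$, and $D\omega=-R^T\mu$ is a finite measure. In the critical regime $S_j\rightharpoonup\sym\beta$ in $L^2$, and (C) shows that $\beta\in L^2(\Omega;\R^{2\times2})$.
\end{proof}

\subsection{The $\Gamma$-Convergence Result}

Theorem \ref{thm:gamma} consists of the next two propositions. We write $E^0$ for $E^{crit}$ or $E^{sup}$, according to the regime.

\begin{proposition}[The $\Gamma$-$\liminf$-inequality]
If $(\mu_j,\beta_j)$ converges to $(\mu,\beta,R)$, then $\liminf_jE_{\eps_j}(\mu_j,\beta_j)\ge E^0(\mu,\beta,R)$.
\end{proposition}

\begin{proof}
We may assume that the energies converge to a finite limit. Steps 2 and 3 of the previous proof apply with the rotations from Definition \ref{def:conv}, and show that $E^0(\mu,\beta,R)$ is finite. The estimates \eqref{eq:self} and \eqref{eq:elastic} use the energy on complementary sets, so they can be added. In the supercritical regime \eqref{eq:self} is already the claim. In the critical regime we also use $\liminf_j\int_\Omega\CC S_j:S_j\,dx\ge\int_\Omega\CC\beta:\beta\,dx$.
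\end{proof}

\begin{proposition}[The $\Gamma$-$\limsup$-inequality]
If $E^0(\mu,\beta,R)<\infty$, there is a sequence $(\mu_j,\beta_j)$ converging to $(\mu,\beta,R)$ with $\limsup_jE_{\eps_j}(\mu_j,\beta_j)\le E^0(\mu,\beta,R)$.
\end{proposition}

\begin{proof}
In the critical regime, \cite[Proposition 4.3]{Gi} provides such a sequence, with well-separated dislocations and weakly-$*$ convergent rescaled measures. It is admissible here.

Consider the supercritical regime, with $\beta=\omega J$. As in \cite{RS,LL,FGS,ST}, we place equally spaced dislocations on the grain boundaries. The rescaled strains will converge strongly in $L^p$ with $R_j=R$. This implies the convergence of the measures and permits diagonal arguments. We drop the index $j$ and put $s=\eps/\theta\to0$.

\medskip\noindent\textbf{Step 1.} \emph{Reduction to polygonal grains.}
Write $\varphi_R(D\omega)$ for the measure $\varphi_R(dD\omega/d|D\omega|)|D\omega|$. Extend $\omega$ to a compactly supported function in $BV(\R^2)$ with $|D\omega|(\partial\Omega)=0$, see \cite[Proposition 3.21]{AFP}. By mollification and interpolation, approximate it in $L^p$ by compactly supported piecewise affine functions $w$, with convergence of $\varphi_R(Dw)(\R^2)$.

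By the coarea formula, the staircase functions $\delta\lfloor w/\delta+t\rfloor$ have, on average over $t\in(0,1)$, the same anisotropic variation as $w$. We thus find compactly supported functions $\omega_n\to\omega$ in $L^p$, piecewise constant on finitely many polygons, with $\limsup_n\varphi_R(D\omega_n)(\R^2)\le\varphi_R(D\omega)(\R^2)$. Lower semicontinuity on $\R^2\setminus\overline\Omega$ gives
\[
\limsup_n\varphi_R(D\omega_n)(\overline\Omega)\le\varphi_R(D\omega)(\Omega).
\]
It therefore suffices to treat such a polygonal $\omega$, and to reach the energy $\varphi_R(D\omega)(\overline\Omega)$ up to an arbitrarily small error.

\medskip\noindent\textbf{Step 2.} \emph{Placing the dislocations.}
Write $-RD\omega=\sum_\Sigma b_\Sigma\HH|_\Sigma$, a finite sum over segments. The piecewise constant rotation field $A=Re^{\theta\omega J}$ satisfies $\curl A=\theta\sum_\Sigma b_\Sigma^\eps\HH|_\Sigma$ with $b_\Sigma^\eps\to b_\Sigma$.

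Fix $\delta_0>0$. For each $\Sigma$ choose $\lambda_k>0$ and nonzero $\xi_k\in\mathbb S$ spanning $\R^2$ such that
\[
b_\Sigma=\sum_k\lambda_k\xi_k,\qquad\sum_k\lambda_k\psi(R^T\xi_k)\le\varphi(R,b_\Sigma)+\delta_0.
\]
To achieve this, add $\pm b_1,\pm b_2$ with small equal weights to an optimal decomposition. Then $b_\Sigma^\eps=\sum_k\lambda_k^\eps\xi_k$ for suitable $\lambda_k^\eps\to\lambda_k$. From now on, constants may depend on these data.

For every pair $(\Sigma,k)$, cut $\Sigma$ into intervals $I$ of length $s/\lambda_k^\eps$ and one shorter remainder $I'$. Put $\xi_I=\xi_k$ and $m_I=\theta\lambda_k^\eps\xi_k\HH|_I$, and define $m_{I'}$ in the same way. Then $m_I(\R^2)=\eps\xi_I$ and $\curl A=\sum m_I+\sum m_{I'}$.

There are at most $C/s$ intervals, and each ball of radius $3s$ contains a bounded number of their midpoints. For a small $c>0$ we can therefore choose, one after the other, points $x_I$ within distance $s$ of the midpoints such that the balls $B_{cs}(x_I)$ are disjoint.

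\medskip\noindent\textbf{Step 3.} \emph{The strain.}
Let $V_I=\eps R\,\eta_{R^T\xi_I}(\cdot-x_I)\1_{B_{cs}(x_I)}$. Then $\curl V_I=\eps\xi_I\delta_{x_I}-\hat m_I$, where $\hat m_I$ has a density of order $\theta$ on $\partial B_{cs}(x_I)$ and $\hat m_I(\R^2)=\eps\xi_I$. Since $\hat m_I-m_I$ annihilates constants, the trace and Poincar\'e inequalities on $B_I=B_{Cs}(x_I)$ give
\[
\Big|\int\phi\cdot d(\hat m_I-m_I)\Big|\le C\eps\|\nabla\phi\|_{L^2(B_I)}\qquad\text{for all }\phi\in H^1(B_I;\R^2).
\]
By the Riesz representation theorem there is a field $Y_I$, vanishing outside $B_I$, with $\curl Y_I=\hat m_I-m_I$ in $\R^2$ and $\|Y_I\|_{L^2}\le C\eps$.

For a remainder $I'$ with unit tangent $t$, let $Y_{I'}=\pm\theta\lambda_k^\eps\xi_k\otimes t$ on the half-strip $I'+(0,\infty)Jt$, and $Y_{I'}=0$ elsewhere. Its tangential trace jumps only across $I'$, and we choose the sign so that $\curl Y_{I'}=-m_{I'}$. Then $\|Y_{I'}\|_{L^2(\Omega)}^2\le C\theta^2s$.

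Set
\[
V=\sum V_I,\qquad Y=\sum Y_I+\sum Y_{I'},\qquad\beta_\eps=A+V+Y.
\]
By construction $\curl\beta_\eps=\sum_I\eps\xi_I\delta_{x_I}$, so the restriction of $\beta_\eps$ to $\Omega$ is admissible. The balls $B_I$ have bounded overlap. Hence
\[
\|Y\|_{L^2(\Omega)}^2\le C\theta^2s=C\eps\theta,\qquad\|V\|_{L^p}^p\le Cs^{-1}\eps^ps^{2-p}=C\theta^ps.
\]
It follows that $(R^T\beta_\eps-Id)/\theta\to\omega J$ in $L^p(\Omega;\R^{2\times2})$.

\medskip\noindent\textbf{Step 4.} \emph{The energy.}
Fix $\delta>0$. The field $A$ takes values in $SO(2)$ and tends to $R$ uniformly. For small $c_\delta$ and small $\eps$, wherever $|V|\le c_\delta$,
\[
W(\beta_\eps)\le\tfrac12\CC(R^TV):(R^TV)+\delta|V|^2+C_\delta|Y|^2.
\]
This follows from Taylor's formula if $|Y|\le c_\delta$, and from the growth bound otherwise. The condition $|V|\le c_\delta$ holds outside the balls $B_{C_\delta\eps}(x_I)$. Inside them we use $W(\beta_\eps)\le C|V|^p+C|Y|^2$.

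Since $\log(s/\eps)=L$, the terms involving $V_I$ contribute at most
\[
\eps^2\big(\psi(R^T\xi_I)+C\delta\big)L+C_\delta\eps^2.
\]
For each pair $(\Sigma,k)$, at most $(\lambda_k\HH(\Sigma\cap\overline\Omega)+o(1))/s$ of the balls $B_{cs}(x_I)$ meet $\Omega$. The terms involving $Y$ contribute at most $C_\delta\eps\theta$. As $\eps^2/s=\eps\theta$ and $L\to\infty$, we conclude that
\[
\limsup_{\eps\to0}\frac1{\eps\theta L}\int_\Omega W(\beta_\eps)\,dx\le\sum_\Sigma\big(\varphi(R,b_\Sigma)+\delta_0\big)\HH(\Sigma\cap\overline\Omega)+C\delta.
\]
As first $\delta\to0$ and then $\delta_0\to0$, the right-hand side tends to $\varphi_R(D\omega)(\overline\Omega)$.
\end{proof}

\end{document}
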